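\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}\,}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\dhf}{\operatorname{d_H}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\vr}{\operatorname{vr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}

\title{The Optimal Lipschitz Constant of a Selector\\ of Convex Sets in a Normed Space}
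\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A selector on an $n$-dimensional normed space $X$ picks a point in each non-empty convex compact subset of $X$. Let $\Lambda(X)$ be the best Lipschitz constant of a selector with respect to the Hausdorff distance. We determine $\Lambda(X)$ for every $X$, up to a factor $O(\log^{3/2}n)$, in terms of a Gaussian width of the unit ball. Within this factor, the Steiner point of a suitable inner product is optimal among all selectors, linear or not. We also prove that $\Lambda(X)\ge c\sqrt n\,\vr(X)$, where $\vr(X)$ is the volume ratio. This gives $\Lambda(X)$ up to absolute constants for all spaces with a symmetric basis and all unitarily invariant matrix norms. For example, $\Lambda(\ell_p^n)\asymp n^{\max\{1/2,\,1-1/p\}}$ for $1\le p\le\infty$.
\end{abstract}

\tableofcontents

\section{Introduction.}

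Let $X=(\R^n,\|\cdot\|)$ be a normed space with unit ball $B_X$, and let $X^*=(\R^n,\|\cdot\|_*)$ be its dual. We write $\Kc(X)$ for the family of non-empty convex compact subsets of $X$, and equip it with the Hausdorff distance
$$
\dhf(K,K')=\inf\{r\ge0:\ K\subset K'+rB_X,\ K'\subset K+rB_X\}.
$$
A mapping $S:\Kc(X)\to X$ is a \emph{selector} if $S(K)\in K$ for every $K\in\Kc(X)$. We put
$$
\Lambda(X)=\inf\{L:\ \text{some selector satisfies}\ \|S(K)-S(K')\|\le L\dhf(K,K')\ \text{for all}\ K,K'\}.
$$
Equivalently, $\Lambda(X)$ is the infimum of those $L$ for which every $1$-Lipschitz mapping from a metric space into $\Kc(X)$ has an $L$-Lipschitz selection. This paper is concerned with two questions.

\begin{problem}\label{P1}
Express the order of magnitude of $\Lambda(X)$ through the geometry of the ball $B_X$. In particular, find it for the classical spaces.
\end{problem}

\begin{problem}\label{P2}
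Given $X$, exhibit a selector whose Lipschitz constant is close to $\Lambda(X)$.
\end{problem}

Lipschitz selectors are a basic tool of set-valued analysis. They are used in the last step of the proof of the finiteness principle for Lipschitz selections by Fefferman and Shvartsman \cite{FS}; see also \cite{Sh}. They also underlie the algorithms for chasing convex bodies in \cite{BKLLS,Se}.

For the Euclidean space both problems were solved long ago. The Steiner point is an optimal selector, and $\Lambda(\ell_2^n)\asymp\sqrt n$; see \cite{V,PY89} and \cite[Chapter 3]{BL}. For a general norm one has $\Lambda(X)\le n$; compare \cite{Se}. The classical lower bounds come from linearizing a selector by means of an invariant mean, an idea of Lindenstrauss \cite{Li} developed by Przes{\l}awski and Yost \cite{PY89,PY95}. This method bounds $\Lambda(X)$ from below by the absolute projection constant of $X$. That constant never exceeds $\sqrt n$, and for $\ell_p^n$ with $p\ge2$ it is only of order $n^{1/p}$. The method uses nothing but the identity $S(\{x\})=x$, so it does not see the requirement $S(K)\in K$ for sets other than points. As far as we know, the order of $\Lambda(X)$ has remained undetermined even for $X=\ell_p^n$ with $p>2$.

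We now introduce the quantity which governs $\Lambda(X)$. For a positive definite $n\times n$ matrix $Q$, let $G_Q$ be the centered Gaussian vector with covariance $Q$, regarded as a random element of $X^*$. For $K\in\Kc(X)$ let $h_K(a)=\max\{\ip{a,x}:x\in K\}$ be the support function of $K$.

\begin{definition}
A positive definite matrix $Q$ is \emph{admissible} for $X$ if $\|x\|^2\le\ip{Qx,x}$ for all $x\in\R^n$. We set
\begin{equation}\label{W}
w(X)=\min\left\{\big(\E\|G_Q\|_*^2\big)^{1/2}:\ Q\ \text{is admissible for}\ X\right\}.
\end{equation}
\end{definition}

Thus $w(X)$ is the smallest quadratic Gaussian width of $B_X$ over all Euclidean structures whose unit ball lies inside $B_X$. Each such structure has its Steiner point,
$$
S_Q(K)=\E\nabla h_K(G_Q),\qquad K\in\Kc(X).
$$
We denote by $\kappa(X)$ the $K$-convexity constant of $X$; see Section 2.2. By a theorem of Pisier, $\kappa(X)\le C\log(n+1)$. Throughout, $c$ and $C$ are positive absolute constants, and $A\asymp B$ means $cB\le A\le CB$.

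\begin{theorem}\label{MAIN}
For every $n$-dimensional normed space $X$,
\begin{equation}\label{MAIN-I}
\frac{c\,w(X)}{\kappa(X)\sqrt{\log(n+1)}}\ \le\ \Lambda(X)\ \le\ w(X).
\end{equation}
If the minimum in \eqref{W} is attained at $Q$, then $S_Q$ is a $w(X)$-Lipschitz selector. In particular, its Lipschitz constant is at most $C\log^{3/2}(n+1)\,\Lambda(X)$.
\end{theorem}

The selector $S_Q$ is additive with respect to Minkowski sums. So non-linear constructions can improve on linear ones by a polylogarithmic factor at most, whatever the norm.

Our second lower bound contains no logarithms. Recall that the \emph{volume ratio} of $X$ is $\vr(X)=(\vol B_X/\vol\Ec)^{1/n}$, where $\Ec$ is the ellipsoid of maximal volume in $B_X$.

\begin{theorem}\label{VR}
For every $n$-dimensional normed space $X$,
$$
\Lambda(X)\ \ge\ c\sqrt n\,\vr(X).
$$
\end{theorem}

Since $\vr(X)\ge1$, no norm admits selectors which are better than the Euclidean ones by more than a constant factor. Moreover, selectors with constant $O(\sqrt n)$ can exist only in spaces of bounded volume ratio.

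One says that $X$ has \emph{enough symmetries} if the only operators commuting with all linear isometries of $X$ are the multiples of the identity.

\begin{corollary}\label{ES}
If $X$ has enough symmetries, then
$$
c\sqrt n\,\vr(X)\ \le\ \Lambda(X)\ \le\ C\,\kappa(X)\sqrt n\,\vr(X).
$$
\end{corollary}

For two large classes of spaces the factor $\kappa(X)$ can be removed as well. Let $E=(\R^n,\|\cdot\|_E)$ be a \emph{symmetric} space, i.e., a space whose norm is invariant under permutations and sign changes of the coordinates. Let $S_E$ be the space of real $n\times n$ matrices, normed by the $E$-norm of the sequence of singular values. Put
$$
\one=(1,\dots,1),\qquad r(E)=\max\{\|x\|_E:\ x_1^2+\dots+x_n^2\le1\}.
$$

\begin{theorem}\label{SYM}
For every $n$-dimensional symmetric space $E$,
$$
\Lambda(E)\asymp\frac{n\,r(E)}{\|\one\|_E}\qquad\text{and}\qquad
\Lambda(S_E)\asymp\frac{n^{3/2}\,r(E)}{\|\one\|_E}.
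$$
In particular, for the spaces $\ell_p^n$ and the Schatten classes $S_p^n$ we have
$$
\Lambda(\ell_p^n)\asymp n^{\max\{\frac12,\,1-\frac1p\}},\qquad
\Lambda(S_p^n)\asymp n^{\max\{1,\,\frac32-\frac1p\}},
$$
uniformly in $1\le p\le\infty$.
\end{theorem}

In both cases the upper bound is attained by an explicit Minkowski additive selector.

\begin{remark}
Problems \ref{P1} and \ref{P2} are thereby solved up to absolute constants for the spaces of Theorem \ref{SYM}, and for spaces with enough symmetries and bounded $K$-convexity constant. For an arbitrary norm our solution leaves the factor $\kappa(X)\sqrt{\log(n+1)}$ in \eqref{MAIN-I}. We do not know a formula for $\Lambda(X)$ which is exact up to absolute constants for all $X$.
\end{remark}

\begin{remark}
Two earlier results have a similar shape. Bubeck, Klartag, Lee, Li and Sellke \cite{BKLLS} showed that $n^{\max\{1/2,1-1/p\}}$ is, up to a logarithmic factor, the competitive ratio for chasing nested convex bodies in $\ell_p^n$. That ratio measures a different property: a Lipschitz selector need not give a competitive algorithm \cite{AGM}. Naor \cite{N} proved that the separation modulus $\mathsf{SEP}$, which measures the quality of random partitions, satisfies $\mathsf{SEP}(X^*)\ge c\sqrt n\,\vr(X)$, and that $\mathsf{SEP}(\ell_q^n)\asymp n^{\max\{1/2,1/q\}}$. Our proofs use neither result. It is natural to ask whether $\Lambda(X)\asymp\mathsf{SEP}(X^*)$ for all $X$.
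\end{remark}

We close the introduction with an outline of the proofs. The upper bounds are easy and follow from the standard averaging construction recalled in Section 2.3. The substance of the paper lies in the lower bounds, and we obtain them without linearizing the selector.

Instead, we test the selector on the caps which half-spaces cut off from a fixed body $W\subset B_X$. A point chosen in a cap must be well correlated with the normal of the half-space. By Gaussian integration by parts, the point then has to move fast when the normal varies. The cap itself moves slowly, provided $W$ is thin in the directions in which the normal varies. Section 3 turns this conflict into an inequality, Theorem \ref{KEY}.

It remains to find a body $W$ which is thin in the required directions and still has a large Gaussian width. In Section 4 we extract $W$ from the optimality conditions for \eqref{W}, and prove Theorem \ref{MAIN}. In Section 5 we build $W$ from Milman's ellipsoid, and prove Theorem \ref{VR}, Corollary \ref{ES} and Theorem \ref{SYM}.

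\section{Notation and preliminaries.}

\subsection{Background notation.}

We denote by $\ip{\cdot,\cdot}$ and $|\cdot|$ the standard inner product and the Euclidean norm of $\R^n$, and by $B_2$ the Euclidean unit ball. The inner product also serves as the pairing between $X^*$ and $X$. We write $\vf\otimes\psi$ for the matrix $(\vf_j\psi_k)_{j,k}$, and $\partial_\psi$ for the derivative in the direction $\psi$. The letter $g$ stands for the standard Gaussian vector $G_I$. A \emph{symmetric body} is a convex compact set $W=-W$ with non-empty interior; its support function $h_W$ is a norm.

We often change coordinates by $x\mapsto Tx$ in $X$ and $a\mapsto (T^{t})^{-1}a$ in $X^*$, where $T$ is invertible. This preserves the pairing and the quantities $\Lambda(X)$, $w(X)$, $\vr(X)$, $\kappa(X)$. The choice $T=Q^{1/2}$ turns $Q$ into $I$ and $G_Q$ into $g$. By duality,
\begin{equation}\label{ADM}
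Q\ \text{is admissible if and only if}\ \ |Q^{-1/2}\vf|\le1\ \ \text{for all}\ \vf\in B_{X^*}.
\end{equation}
The minimum in \eqref{W} is attained. Indeed, the admissible matrices form a closed set, and $\E\|G_Q\|_*^2$ is continuous in $Q$ and bounded below by a positive multiple of $\tr Q$.

\subsection{Facts from the local theory of normed spaces.}

The following facts are standard; see \cite{AGMi,Pi}.

\smallskip
\noindent{\bf (F1)} If $f:\R^n\to\R^n$ is Lipschitz, then
$\E\ip{G_Q,f(G_Q)}=\sum_{j,k}Q_{jk}\,\E\partial_kf_j(G_Q)$.

\smallskip
\noindent{\bf (F2)} Every norm $N$ on $\R^n$ satisfies $(\E N(g)^2)^{1/2}\le C\,\E N(g)$. If $\vf_1,\dots,\vf_m$ are Euclidean unit vectors, then $\E\max_i\ip{\vf_i,g}^2\le C\log(m+1)$. Also, $\E|g|\asymp\sqrt n$ and $(\vol B_2)^{1/n}\asymp1/\sqrt n$.

\smallskip
\noindent{\bf (F3)} If $W$ is a symmetric body and $\|\cdot\|_W$ is the norm with unit ball $W$, then
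$$
\frac{\E|g|}{\E\|g\|_W}\ \le\ \left(\frac{\vol W}{\vol B_2}\right)^{1/n}\le\ \frac{\E h_W(g)}{\E|g|}.
$$
The left inequality follows from polar integration and Jensen's inequality. The right one is Urysohn's inequality.

\smallskip
\noindent{\bf (F4)} (John.) The ellipsoid of maximal volume in $B_X$ is unique. If it equals $B_2$, then $I=\sum_ic_i\,\vf_i\otimes\vf_i$ for finitely many $c_i>0$ and vectors $\vf_i$ with $|\vf_i|=\|\vf_i\|_*=1$.

\smallskip
\noindent{\bf (F5)} (Milman \cite{M}.) For every symmetric body $B\subset\R^n$ there is an ellipsoid $\Ec$ centered at the origin such that $\vol\Ec=\vol B$ and $B$ can be covered by $C^n$ translates of $\Ec$.

\smallskip
\noindent{\bf (F6)} (Pisier.) The $K$-convexity constant $\kappa(X)$ is the least number such that for every $m$, a standard Gaussian vector $g$ in $\R^m$, and every square integrable $u:\R^m\to X$,
$$
\E\Big\|\sum_jg_j\,\E[g_j\,u(g)]\Big\|^2\le\kappa(X)^2\,\E\|u(g)\|^2.
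$$
One has $\kappa(X)\le C\log(n+1)$.

\subsection{Selectors obtained by averaging.}

The next lemma describes the generalized Steiner points; compare \cite{D,Se}.

\begin{lemma}\label{AV}
Let $p$ be a $C^1$ probability density on $\R^n$ such that $(1+|a|)(p(a)+|\nabla p(a)|)$ is integrable. Then
$$
S(K)=\int_{\R^n}\nabla h_K(a)\,p(a)\,da
$$
is a Minkowski additive selector. Its Lipschitz constant is at most
$$
\sup_{\vf\in B_{X^*}}\int_{\R^n}\|a\|_*\,|\partial_\vf p(a)|\,da.
$$
\end{lemma}

\begin{proof}
The function $h_K$ is Lipschitz, and its gradient belongs to $K$ wherever it exists. Hence $S(K)\in K$. Additivity follows from $h_{K+K'}=h_K+h_{K'}$. Integrating by parts, we get
$$
\ip{\vf,S(K)-S(K')}=-\int_{\R^n}(h_K(a)-h_{K'}(a))\,\partial_\vf p(a)\,da.
$$
It remains to use the inequality $|h_K(a)-h_{K'}(a)|\le\|a\|_*\dhf(K,K')$ and to take the supremum over $\vf\in B_{X^*}$.
\end{proof}

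\begin{corollary}\label{UP}
If $Q$ is admissible, then $S_Q$ is a selector with Lipschitz constant at most $(\E\|G_Q\|_*^2)^{1/2}$. In particular, $\Lambda(X)\le w(X)$.
\end{corollary}

\begin{proof}
We may assume that $Q=I$. Then $|\vf|\le1$ on $B_{X^*}$ by \eqref{ADM}. For the standard Gaussian density the integral in Lemma \ref{AV} equals $\E\|g\|_*|\ip{\vf,g}|$, which is at most $(\E\|g\|_*^2)^{1/2}$ by the Cauchy--Schwarz inequality.
\end{proof}

\section{The key theorem: Lipschitz selections of caps.}

All our lower bounds are consequences of the following inequality.

\begin{theorem}\label{KEY}
Let $W\subset B_X$ be a symmetric body, and let $Q$ be a positive definite matrix written in the form
\begin{equation}\label{DEC}
Q=\sum_{i=1}^m\vf_i\otimes\psi_i,\qquad \vf_i,\psi_i\in\R^n.
\end{equation}
Then
\begin{equation}\label{KEY-I}
\big(\E h_W(G_Q)\big)^2\ \le\ 16\,\Lambda(X)\sum_{i=1}^m\|\vf_i\|_*\,h_W(\psi_i).
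\end{equation}
\end{theorem}

Note that $Q$ is not assumed to be admissible, and that $\vf_i$ and $\psi_i$ are measured in different norms. We use both freedoms later.

For $\ve>0$ define a set-valued mapping $F_\ve:\R^n\to\Kc(X)$ by
$$
F_\ve(a)=\{x\in W:\ \ip{a,x}\ge h_W(a)-\ve\}.
$$
The cap $F_\ve(a)$ is the $\ve$-subdifferential of $h_W$ at $a$. Such sets are known to depend on $a$ in a Lipschitz way \cite{HU}. We need the following form of this fact, in which the increment of $a$ is measured by $h_W$ instead of the larger norm $\|\cdot\|_*$.

\begin{lemma}\label{CAP}
For all $a,b\in\R^n$,
$$
\dhf(F_\ve(a),F_\ve(b))\le\frac{4\,h_W(a-b)}{\ve}.
$$
\end{lemma}

\begin{proof}
Put $\eta=2h_W(a-b)$, and let $x\in F_\ve(a)$. Since $W=-W$, both $|\ip{a-b,x}|$ and $|h_W(a)-h_W(b)|$ are at most $\eta/2$. Therefore
$$
\ip{b,x}\ge h_W(b)-\ve-\eta.
$$
Choose $y\in W$ with $\ip{b,y}=h_W(b)$, and let $z=(1-t)x+ty$ with $t=\eta/(\ve+\eta)$. Then $z\in W$ and
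$$
\ip{b,z}\ge h_W(b)-(1-t)(\ve+\eta)=h_W(b)-\ve,
$$
so $z\in F_\ve(b)$. As $x,y\in B_X$, we have $\|z-x\|\le2t\le2\eta/\ve$. The same argument applies with $a$ and $b$ exchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{KEY}]
Let $S$ be an $L$-Lipschitz selector. Put $\mu=\E h_W(G_Q)>0$ and
$$
f(a)=S\big(F_{\mu/2}(a)\big),\qquad a\in\R^n.
$$
We estimate $\E\ip{G_Q,f(G_Q)}$ in two ways.

Since $S$ is a selector, $\ip{a,f(a)}\ge h_W(a)-\mu/2$ for every $a$. Hence
\begin{equation}\label{LOW}
\E\ip{G_Q,f(G_Q)}\ge\mu/2.
\end{equation}

By Lemma \ref{CAP}, $\|f(a)-f(b)\|\le8L\,h_W(a-b)/\mu$. Thus $f$ is Lipschitz, and at every point of differentiability
$$
\|\partial_\psi f\|\le\frac{8L}{\mu}\,h_W(\psi)\qquad\text{for all}\ \psi\in\R^n.
$$
Substituting \eqref{DEC} into (F1), we obtain
$$
\E\ip{G_Q,f(G_Q)}=\sum_{i=1}^m\E\ip{\vf_i,\partial_{\psi_i}f(G_Q)}
\le\frac{8L}{\mu}\sum_{i=1}^m\|\vf_i\|_*\,h_W(\psi_i).
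$$
Together with \eqref{LOW}, this gives \eqref{KEY-I} with $L$ in place of $\Lambda(X)$. Now take the infimum over all selectors.
\end{proof}

\begin{remark}
The simplest instance is $X=\ell_\infty^n$, with $W=B_X$ and $Q=I=\sum e_i\otimes e_i$. Here $\E h_W(g)=n\sqrt{2/\pi}$, and \eqref{KEY-I} gives $\Lambda(\ell_\infty^n)\ge n/(8\pi)$.

In general one cannot take $W=B_X$. For $X=\ell_2^n$ this choice, with the same $Q$, gives only a constant. The cube $W=[-n^{-1/2},n^{-1/2}]^n$ gives the correct order $\sqrt n$. The bodies constructed in the next two sections are substitutes for this cube.
\end{remark}

\section{Arbitrary norms: the extremal Gaussian measure.}

\subsection{The optimality conditions.}

Let $U(a)=\frac12\|a\|_*^2$. This convex function is differentiable almost everywhere, and at each point of differentiability
\begin{equation}\label{GRAD}
\|\nabla U(a)\|=\|a\|_*\qquad\text{and}\qquad\ip{a,\nabla U(a)}=\|a\|_*^2.
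\end{equation}
Put
\begin{equation}\label{A-DF}
\ell=\big(\E\|g\|_*^2\big)^{1/2},\qquad A=\E\big[\nabla U(g)\otimes g\big].
\end{equation}
The next two lemmas follow the method of John, in the form given to it by Lewis \cite{Le} and by Figiel and Tomczak-Jaegermann \cite{FT}.

\begin{lemma}\label{A-PR}
The matrix $A$ is symmetric and positive definite. Furthermore,
$$
\tr A=\ell^2\qquad\text{and}\qquad\big(\E\|Ag\|^2\big)^{1/2}\le\kappa(X)\,\ell.
$$
\end{lemma}

\begin{proof}
Integration by parts gives $A_{jk}=\E[g_k\,\partial_jU(g)]=\E[(g_jg_k-\delta_{jk})U(g)]$, so $A$ is symmetric.

Let $|v|=1$, and write $g=g'+tv$, where $g'\perp v$ and $t$ is a standard Gaussian variable independent of $g'$. For fixed $g'$ the function $\theta(t)=U(g'+tv)$ is convex and tends to infinity as $|t|\to\infty$. So $\theta'$ is non-decreasing and non-constant, and has positive covariance with $t$. Averaging over $g'$, we get $\ip{Av,v}=\E[t\,\theta'(t)]>0$.

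The formula for the trace is the second identity in \eqref{GRAD}. Finally,
$$
Ag=\sum_jg_j\,\E[g_j\nabla U(g)],
$$
so the last inequality follows from (F6) and the first identity in \eqref{GRAD}.
\end{proof}

\begin{lemma}\label{OPT}
Suppose that the minimum in \eqref{W} is attained at $Q=I$, so that $\ell=w(X)$. Then there exist $m\le n^2$, numbers $\lambda_1,\dots,\lambda_m\ge0$ with sum $1$, and vectors $\vf_1,\dots,\vf_m\in B_{X^*}$ with $|\vf_i|=1$, such that
\begin{equation}\label{A-DEC}
A=\ell^2\sum_{i=1}^m\lambda_i\,\vf_i\otimes\vf_i.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ADM}, $B_{X^*}\subset B_2$. The compact set $\mathcal C=\{\vf\in B_{X^*}:|\vf|=1\}$ is non-empty, for otherwise $tI$ would be admissible for some $t<1$.

Suppose that $\ell^{-2}A$ lies outside the convex hull of $\{\vf\otimes\vf:\vf\in\mathcal C\}$. Separate it from this compact convex set by a linear functional $M\mapsto\tr(HM)$ with $H$ symmetric. All the matrices involved have trace one. Hence, after adding a multiple of $I$ to $H$, we may assume that
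$$
\tr(HA)<0\qquad\text{and}\qquad\ip{H\vf,\vf}>0\quad\text{for all}\ \vf\in\mathcal C.
$$
For small $t>0$ put $Q_t=(I+tH)^2$. Uniformly in $\vf\in B_{X^*}$,
$$
|Q_t^{-1/2}\vf|^2=|\vf|^2-2t\ip{H\vf,\vf}+O(t^2).
$$
On a neighborhood of $\mathcal C$ in $B_{X^*}$ the quantity $\ip{H\vf,\vf}$ is bounded below by a positive number. Outside this neighborhood $|\vf|$ is bounded away from $1$. So $Q_t$ is admissible for all small $t>0$, by \eqref{ADM}.

On the other hand, $G_{Q_t}$ has the same law as $g+tHg$. By dominated convergence,
$$
\frac{d}{dt}\Big|_{t=0}\E\|g+tHg\|_*^2=2\,\E\ip{\nabla U(g),Hg}=2\tr(HA)<0.
$$
This contradicts the minimality of $Q=I$. Thus $\ell^{-2}A$ belongs to the convex hull. By Carath\'eodory's theorem, at most $n(n+1)/2\le n^2$ terms are needed to represent it.
\end{proof}

\subsection{Proof of Theorem \ref{MAIN}.}

The upper bound is Corollary \ref{UP}. The last assertion of the theorem follows from \eqref{MAIN-I} and (F6). We prove the lower bound in three steps.

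Choose coordinates in which the minimum in \eqref{W} is attained at $Q=I$. Write $w=w(X)$ and $\kappa=\kappa(X)$, and let $A$, $\lambda_i$, $\vf_i$ be as in Lemmas \ref{A-PR} and \ref{OPT}.

\smallskip
{\sc Step 1. The body $W$.} Put
$$
\psi_i=A^{-1}\vf_i,\qquad\tau=\frac{\sqrt{\log(n+1)}}{\kappa\,w},
$$
and
$$
W=\{x\in B_X:\ |\ip{\psi_i,x}|\le\tau\ \ \text{for}\ i=1,\dots,m\}.
$$
This is a symmetric body, and $h_W(\psi_i)\le\tau$ for every $i$. Multiplying \eqref{A-DEC} by $A^{-1}$ on the right, we obtain
$$
I=\sum_{i=1}^m(w^2\lambda_i\vf_i)\otimes\psi_i.
$$
Theorem \ref{KEY}, applied to this decomposition, yields
\begin{equation}\label{S1}
\big(\E h_W(g)\big)^2\le16\,\Lambda(X)\,w^2\tau.
\end{equation}

{\sc Step 2. The width of $W$.} The norm with unit ball $W$ is
$$
\|x\|_W=\max\Big\{\|x\|,\ \tau^{-1}\max_i|\ip{\psi_i,x}|\Big\}.
$$
Since $A$ is symmetric, $\ip{\psi_i,Ag}=\ip{\vf_i,g}$. The $\vf_i$ are at most $n^2$ unit vectors. Therefore, by Lemma \ref{A-PR} and (F2),
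$$
\big(\E\|Ag\|_W^2\big)^{1/2}\le\kappa w+C\tau^{-1}\sqrt{\log(n+1)}=(1+C)\,\kappa w.
$$
As $\ip{g,Ag}\le h_W(g)\,\|Ag\|_W$, the Cauchy--Schwarz inequality gives
$$
w^2=\tr A=\E\ip{g,Ag}\le(1+C)\,\kappa w\,\big(\E h_W(g)^2\big)^{1/2}.
$$
Applying (F2) to the norm $h_W$, we conclude that
\begin{equation}\label{S2}
\E h_W(g)\ge c\,w/\kappa.
\end{equation}

{\sc Step 3. Conclusion.} By \eqref{S1} and \eqref{S2},
$$
\Lambda(X)\ge\frac{c^2}{16\,\kappa^2\tau}=\frac{c^2\,w}{16\,\kappa\sqrt{\log(n+1)}}.
$$
This is the lower bound in \eqref{MAIN-I}. \hfill$\blacksquare$

\section{The volume ratio and spaces with symmetries.}

\subsection{Proof of Theorem \ref{VR}.}

The logarithm in Section 4.2 arose because we required a typical Gaussian point to lie in all the slabs at once. Here we use only $n$ slabs, and estimate the width of $W$ through its volume. We start with a lemma going back to Dvoretzky and Rogers \cite{DR}.

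\begin{lemma}\label{COORD}
There are coordinates in which $\|e_i\|_*\le1$ for $i=1,\dots,n$, and
$$
(\vol B_X)^{1/n}\ge c\,\vr(X)/\sqrt n.
$$
\end{lemma}

\begin{proof}
First choose coordinates in which $B_2$ is the ellipsoid of maximal volume in $B_X$, and take $c_i$, $\vf_i$ from (F4). Comparing traces gives $\sum c_i=n$. By the Cauchy--Binet formula,
$$
1=\sum_{\#J=n}\Big(\prod_{i\in J}c_i\Big)\det(\vf_i)_{i\in J}^2\le\frac{n^n}{n!}\,\max_{\#J=n}\det(\vf_i)_{i\in J}^2.
$$
Hence $|\det(\vf_i)_{i\in J}|\ge e^{-n/2}$ for some $J$. Take $\ip{\vf_i,x}$, $i\in J$, as the new coordinates of $x$. The coordinate functionals then have norm one, and the new volume of $B_X$ is at least $e^{-n/2}\vr(X)^n\vol B_2$. Now use (F2).
\end{proof}

Fix these coordinates, and put $v=(\vol B_X)^{1/n}$. We shall prove that
\begin{equation}\label{NV}
\Lambda(X)\ge c\,n\,v,
\end{equation}
which implies the theorem.

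Let $\Ec$ be the ellipsoid given by (F5) for $B=B_X$. Write it as
$$
\Ec=\{x:|Qx|\le\sqrt n\}
$$
with $Q$ symmetric and positive definite. Since $\vol\Ec=v^n$, (F2) gives
\begin{equation}\label{DETQ}
(\det Q)^{1/n}\asymp1/v.
\end{equation}
Put
$$
P=Q^{-1}\big([-1,1]^n\big),\qquad W=B_X\cap P.
$$

\begin{lemma}\label{VOLW}
$(\vol W)^{1/n}\ge c\,v$.
\end{lemma}

\begin{proof}
Tile $\R^n$ by translates of $[-1,1]^n$. The tiles which meet $\sqrt nB_2$ are contained in $3\sqrt nB_2$, so there are at most $C^n$ of them. Applying $Q^{-1}$, we see that $\Ec$ is covered by $C^n$ translates of $P$. By (F5) the same holds for $B_X$, with a larger constant $C$. Hence
$$
\vol\big(B_X\cap(P+z)\big)\ge C^{-n}v^n
$$
for some $z\in\R^n$. The set $B_X\cap(P-z)$ is the reflection of $B_X\cap(P+z)$ in the origin, and $W$ contains the Minkowski average of these two sets. The Brunn--Minkowski inequality gives $\vol W\ge C^{-n}v^n$.
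\end{proof}

We apply Theorem \ref{KEY} to $W$ and to the decomposition
$$
Q=\sum_{i=1}^ne_i\otimes Qe_i.
$$
Here $\|e_i\|_*\le1$. Also $h_W(Qe_i)\le1$, because $\ip{Qe_i,x}=(Qx)_i\le1$ for $x\in P$. Therefore
\begin{equation}\label{V1}
\big(\E h_W(G_Q)\big)^2\le16\,n\,\Lambda(X).
\end{equation}
Next, $h_W(G_Q)$ has the same law as $h_{Q^{1/2}W}(g)$. By (F3), (F2), \eqref{DETQ} and Lemma \ref{VOLW},
$$
\E h_W(G_Q)\ge c\,n\,\big(\vol Q^{1/2}W\big)^{1/n}=c\,n\,(\det Q)^{1/(2n)}(\vol W)^{1/n}\ge c'\,n\sqrt v.
$$
Substituting this into \eqref{V1}, we obtain \eqref{NV}. \hfill$\blacksquare$

\subsection{Proof of Corollary \ref{ES}.}

The lower bound is Theorem \ref{VR}. For the upper bound, choose coordinates in which $B_2$ is the ellipsoid of maximal volume in $B_X$. Then $I$ is admissible, and Corollary \ref{UP} gives $\Lambda(X)\le\ell$, where $\ell$ is defined in \eqref{A-DF}.

By the uniqueness in (F4), every linear isometry $R$ of $X$ is orthogonal. So $R$ preserves $U$ and the law of $g$, and hence commutes with $A$. Since $X$ has enough symmetries, $A=(\ell^2/n)I$. Lemma \ref{A-PR} now gives
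$$
\E\|g\|\le\kappa(X)\,n/\ell.
$$
By (F3) and (F2),
$$
\vr(X)\ge\frac{\E|g|}{\E\|g\|}\ge\frac{c\,\ell}{\kappa(X)\sqrt n}.
$$
Thus $\Lambda(X)\le\ell\le C\kappa(X)\sqrt n\,\vr(X)$. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{SYM}.}

Write $r=r(E)$ and $s=\|\one\|_E$. The symmetry of $E$ has the following standard consequences:
\begin{equation}\label{SYMF}
\|x\|_E\le s\max_i|x_i|,\qquad\|a\|_{E^*}\le\frac ns\max_i|a_i|,\qquad|a|\le r\,\|a\|_{E^*}.
\end{equation}
The first inequality holds because all vertices of the cube $[-1,1]^n$ have norm $s$. The second follows in the same way from $\|\one\|_{E^*}=n/s$, which one obtains by averaging over permutations. The third is dual to the definition of $r$.

\smallskip
\emph{The space $E$.} The ellipsoid of maximal volume in $B_E$ is invariant under permutations and sign changes of the coordinates. It is therefore a Euclidean ball, namely $r^{-1}B_2$. Since $B_E\supset s^{-1}[-1,1]^n$, we have $\vr(E)\ge c\,r\sqrt n/s$. Theorem \ref{VR} gives $\Lambda(E)\ge c\,nr/s$.

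For the converse, apply Lemma \ref{AV} to the density
$$
p(a)=\prod_{i=1}^n\cos^2(\pi a_i/2)\quad\text{on}\ [-1,1]^n,\qquad p=0\ \ \text{elsewhere}.
$$
Inside the cube, $\partial_\vf p/p=-\pi\sum_i\vf_i\tan(\pi a_i/2)$. With respect to $p$, the variables $\tan(\pi a_i/2)$ are independent, with mean $0$ and variance $1$. Hence
$$
\int|\partial_\vf p|\le\pi|\vf|\le\pi r\qquad\text{for}\ \vf\in B_{E^*}.
$$
On the support of $p$ we have $\|a\|_{E^*}\le n/s$. Thus $\Lambda(E)\le\pi\,nr/s$.

\smallskip
\emph{The space $S_E$.} This space has dimension $n^2$, and its dual with respect to the trace pairing is $S_{E^*}$. Let $G$ be an $n\times n$ matrix with independent standard Gaussian entries. Its operator norm satisfies $\E\|G\|_{\rm op}^2\le Cn$. By \eqref{SYMF},
$$
\E\|G\|_{S_E}\le C\sqrt n\,s\qquad\text{and}\qquad\big(\E\|G\|_{S_{E^*}}^2\big)^{1/2}\le C\,n^{3/2}/s.
$$
The maximum of the $S_E$-norm on the Hilbert--Schmidt unit ball equals $r$. So $r^2I$ is admissible, and Corollary \ref{UP} gives $\Lambda(S_E)\le C\,n^{3/2}r/s$.

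The ellipsoid of maximal volume in the unit ball of $S_E$ is invariant under permutations and sign changes of the rows and of the columns. It is therefore the Hilbert--Schmidt ball of radius $1/r$. By (F3) and (F2), used in dimension $n^2$,
$$
\vr(S_E)\ge r\,\frac{\E|G|}{\E\|G\|_{S_E}}\ge\frac{c\,r\sqrt n}{s}.
$$
Theorem \ref{VR} now gives $\Lambda(S_E)\ge c\,n^{3/2}r/s$.

\smallskip
Finally, for $E=\ell_p^n$ we have $s=n^{1/p}$ and $r=n^{\max\{0,\,1/p-1/2\}}$. This yields the stated orders of $\Lambda(\ell_p^n)$ and $\Lambda(S_p^n)$. \hfill$\blacksquare$

\end{document}
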